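\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HR}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\holim}{holim}

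\begin{document}

\title[K-theory of smooth toric varieties]{K-theory of smooth toric varieties\\ under an arbitrary torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory spectrum of every smooth toric variety over a field. The torus need not be split, and the variety need not be complete or have a rational point. The answer is assembled from finitely many central simple algebras, and gives a spectral sequence of Merkurjev type for all tori. We show that the number of its columns is bounded by the topology of the fan, whatever the Galois action. For Cohen--Macaulay fans the K-groups are stably those of an explicit separable algebra. For split tori and fans supported on a manifold, we pass from Baggio's formula for the second page to the K-groups themselves. We also show that Merkurjev's spectral sequence has nonzero differentials of unbounded length on this class.
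\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The question studied here is how to read the algebraic K-theory of a smooth $n$-dimensional toric variety $X$ from its fan $\Delta$, when the ground field $k$ and the torus $T$ are arbitrary.

When $T$ is split, Vezzosi and Vistoli \cite{VV} computed the equivariant K-groups. These are the input of Merkurjev's spectral sequence \cite{Mer}
\begin{equation}\label{merk}
E^2_{pq}=\Tor_p^{RT}(K_q^T(X),\Z)\Longrightarrow K_{p+q}(X).
\end{equation}
Baggio \cite{Bag} proved that \eqref{merk} is concentrated in the column $p=0$ exactly when the simplicial complex $S_\Delta$ of the fan is Cohen--Macaulay of dimension $n-1$. He computed the other columns when only the proper links are assumed Cohen--Macaulay, so that the support of the fan is a homology manifold with boundary.

Two problems remain. The first is to go from the second page to the K-groups. The second is to treat non-split tori, for which \eqref{merk} is false as it stands: $K_0^T(T)=\Z$, whereas $K_0(T)$ surjects onto $\Z\oplus\Pic T$. The known results for non-split tori concern the two extreme cases. Merkurjev and Panin \cite{MP} proved that the K-theory of a smooth \emph{projective} toric variety is a direct summand of that of a separable algebra, and they computed $K_0$ of a torus. Bai, Carmeli, Juran and Riedel \cite{BCJR} expressed the whole K-theory of \emph{the torus itself} as the equivariant homology of a compact torus.

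Section 2 treats every $X$. Let $\Gamma$ be the Galois group of a splitting field $E$ of $T$, let $M$ be the character lattice, and put $\pi=M\rtimes\Gamma$. The fan defines a $\pi$-invariant arrangement of affine subspaces of $M_\R$, and the open orbit attaches a central simple algebra to each cell of this arrangement. Theorem \ref{main} builds the spectrum $K(X)$ from the K-theories of these algebras. It gives a spectral sequence
\begin{equation}\label{ss}
E^2_{pq}=H_p(\KK_q(C_\Delta))\Longrightarrow K_{p+q}(X).
\end{equation}
Here $C_\Delta$ is an explicit finite complex of permutation $\pi$-modules, and $\KK_q$ replaces each orbit by $K_q$ of the corresponding algebra. The complex $C_\Delta$ resolves $K_0^T(X_E)$, and for split $T$ the second pages of \eqref{merk} and \eqref{ss} agree.

In Section 3 we prove that the Galois action creates no new columns. The terms $E^2_{pq}$ vanish for $p$ larger than an integer $d(\Delta)$, read from the homology of the links of $\Delta$ (Theorem \ref{width}). For Cohen--Macaulay fans of dimension $n$ we obtain
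$$
K_*(X)\oplus K_*(A_{\rm odd})\cong K_*(A_{\rm even})
$$
with explicit separable $k$-algebras. This extends Baggio's criterion to all tori, and the Merkurjev--Panin summand theorem for K-groups to all the fans that satisfy the criterion.

Section 4 returns to fans supported on a manifold. We extend Baggio's formula to all tori. For split tori we then determine the abutment (Theorem \ref{groups}): up to copies of $K_q(k)$,
$$
K_q(X)\quad\text{is}\quad \bigoplus_{i=1}^n \widetilde{K(k)}{}^{\,i-q-1}\bigl(S_\Delta^{(i-1)}\bigr)^{\binom ni}.
$$
Here $S_\Delta^{(j)}$ is the $j$-skeleton, and $\widetilde{K(k)}{}^*$ is the reduced cohomology theory represented by the K-theory spectrum of $k$. Generalized cohomology cannot be avoided in such a formula. Every finite spectrum occurs as a summand for some fan of this kind (Theorem \ref{universal}), and \eqref{merk} has nonzero differentials of unbounded length (Corollary \ref{long}).

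The proof of Theorem \ref{main} combines the Farrell--Jones theorem for crystallographic groups \cite{BFL} with descent over the fan. In the split case such descent is used in \cite{AHW,CHWW}. The arrangement is the one underlying the skeleton of Fang, Liu, Treumann and Zaslow \cite{FLTZ}. Section 3 combines Alexander duality with Smith theory; the use of Smith theory to split complexes of permutation modules is due to Bouc \cite{Bouc}. The summands of Section 4 are similar in spirit to the stable splittings of moment-angle complexes \cite{BBCG}.

\section{Preliminaries on toric varieties and crossed products}

\subsection{Toric varieties and the group $\pi$}
Let $T$ be a torus of dimension $n$ over a field $k$. A \emph{smooth toric variety} is a smooth separated $k$-scheme $X$ of finite type, with an action of $T$ and a dense open orbit $U$ that is a $T$-torsor. Fix a finite Galois extension $E/k$, with group $\Gamma$, that splits $T$. When $T$ is split we take $E=k$.

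Let $M$ be the character lattice of $T_E$ and $N$ its dual. The torsor $U_E$ is trivial, so $X_E$ is the toric variety of a regular fan $\Delta$ in $N_\R$ (see \cite{Ful}). The group $\Gamma$ permutes the cones $\sigma$, the affine open sets $U_\sigma\subset X_E$ and the orbits $\OO_\sigma$. We write $\tau\le\sigma$ for the face relation, $\sigma(1)$ for the set of rays of $\sigma$, and $v_\rho$ for the primitive vector on a ray $\rho$. We denote by $\sigma^\perp\subset M_\R$ the orthogonal subspace, and put $M_\sigma=M/(\sigma^\perp\cap M)$.

The star $\st\sigma=\{\tau\mid\tau\ge\sigma\}$ projects to a fan in $N_\R/\langle\sigma\rangle$. Its simplicial complex is the link $\lk\sigma$, which we regard as a polyhedron in the sphere of rays of $N_\R/\langle\sigma\rangle$. Thus $\lk 0=S_\Delta$. The link of a maximal cone is empty, and $\HR_{-1}(\emptyset,\Z)=\Z$.

Put $RT=\Z[M]$ and $\KKK=K_0^T(X_E)$. By \cite[Theorem 6.2 and Proposition 6.4]{VV}, we have $K_q^T(X_E)=\KKK\otimes K_q(E)$ and
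\begin{equation}\label{vv}
\KKK=\varprojlim_{\sigma\in\Delta}\Z[M_\sigma]\cong\Z[t_\rho^{\pm1}]\big/I .
\end{equation}
The ideal $I$ is generated by the products $\prod_{\rho\in J}(t_\rho-1)$, for the sets of rays $J$ that are not faces of $S_\Delta$.

The group $\pi=M\rtimes\Gamma$ acts on $M_\R$ by $(m,\gamma)x=m+\gamma x$. This action is proper and cocompact. Letting $\pi$ act on $\Delta$ through $\Gamma$, we also get actions on $\coprod_\sigma M_\sigma$ and on $\KKK$.

\subsection{The algebras $R_G$}\label{algebras}
The ring of functions on $U_E$ is a sum $\bigoplus_{m\in M}L_m$ of one-dimensional weight spaces, and $\gamma L_m=L_{\gamma m}$. Form the skew group ring
$$
R=\bigoplus_{(m,\gamma)\in\pi}L_m\gamma,\qquad (a\gamma)(b\delta)=a\,\gamma(b)\,\gamma\delta .
$$
It is graded by $\pi$, its neutral component is $E$, and every component $R_g$ contains a unit. For a subgroup $G\subset\pi$ put $R_G=\bigoplus_{g\in G}R_g$.

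The ring $R_G$ is a crossed product of the Laurent polynomial ring $R_{G\cap M}$ by the image $\bar G$ of $G$ in $\Gamma$, and $\bar G$ acts faithfully on $E$. So $R_G$ is an Azumaya algebra over a smooth $k$-algebra; in particular it is regular noetherian. If $G$ is finite, $R_G$ is a central simple algebra over the field $E^{\bar G}$.

Let $P$ be a $\pi$-set. A \emph{$P$-graded module} is an $R$-module $V=\bigoplus_{x\in P}V_x$ with $R_gV_x\subset V_{gx}$. Let $\VV(P)$ be the category of finitely generated projective $P$-graded modules. We write $\KK(P)$ for its K-theory spectrum and $\KK_q(P)$ for the homotopy groups. Since each $R_g$ contains a unit, the component at the base point identifies $\VV(\pi/G)$ with the category of finitely generated projective $R_G$-modules. Hence $\KK(\pi/G)=K(R_G)$.

A map $u:P\to P'$ gives a functor $u_*$, which keeps the module and coarsens the grading. If $u$ has finite fibres there is also a functor $u^*$, with $(u^*V)_x=V_{u(x)}$. On orbits these are extension and restriction of scalars. The formulas show that they are compatible with composition and with base change.

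\subsection{Permutation modules}
Call a $\pi$-set \emph{small} if it is a finite disjoint union of orbits $\pi/H_i$ with $H_i$ finite. For such a set $P$, the spectrum $\KK(P)$ is the K-theory of the separable $k$-algebra
$$A_P=\prod_iR_{H_i}.$$
Let $\PP$ be the category of the $\Z[\pi]$-modules $\Z[P]$, with $P$ small, and of all module maps between them. The next lemma is an instance of Yoshida's theorem on cohomological Mackey functors \cite{Yos}.

\begin{lemma}\label{yoshida}
There is an additive functor $\KK_q$ on $\PP$ with $\KK_q(\Z[P])=\KK_q(P)$ and the following property. For maps of small sets $P\xleftarrow{u}W\xrightarrow{v}P'$, it takes the homomorphism $[W]:x\mapsto\sum_{u(w)=x}v(w)$ to $v_*u^*$.
\end{lemma}
\begin{proof}
Both $[W]$ and $v_*u^*$ are additive in $W$ and turn fibre products into compositions. The maps $[Z]$, for the orbits $Z\subset P\times P'$, form a basis of $\Hom_\pi(\Z[P],\Z[P'])$. A transitive $W$ maps onto such an orbit by a map $t$ of finite degree $e$, and then $[W]=e[Z]$. So it suffices to prove that $t_*t^*=e$.

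For finite groups $H\subset H'$ of index $e$, the functor $t_*t^*$ is the tensor product with the bimodule $R_{H'}\otimes_{R_H}R_{H'}$. The centre $F$ of $R_{H'}$ lies in $R_H$, so this bimodule is a module over the simple algebra $R_{H'}\otimes_FR_{H'}^{\rm op}$. The simple module of that algebra is $R_{H'}$. By a dimension count, the bimodule is a sum of $e$ copies of it.
\end{proof}

\subsection{The assembly theorem}
Choose a finite $\Gamma$-stable subset of $N\smallsetminus0$ that spans $N_\R$ and contains all the $v_\rho$. The hyperplanes $\langle x,v\rangle=j$, for $v$ in this set and $j\in\Z$, cut $M_\R$ into polytopes. We triangulate $M_\R$ by their barycentric subdivision.

The vertices of each simplex are ordered by the dimensions of the polytopes. So $M_\R$ becomes a semi-simplicial $\pi$-set, small in each degree, and an element of $\pi$ that preserves a simplex fixes it pointwise. For a semi-simplicial $\pi$-set $P_\bullet$, let $\KK(P_\bullet)$ be the geometric realization of the spectra $\KK(P_s)$.

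\begin{teo}\label{assembly}
Let $G\subset\pi$ be a subgroup, and let $A\subset M_\R$ be a $G$-stable affine subspace that is a subcomplex. Then $\KK(\pi\times_GA)\to\KK(\pi/G)$ is an equivalence.
\end{teo}

This is a known case of the Farrell--Jones conjecture. Indeed, $A$ is a classifying space for the family of finite subgroups of $G$, so the map is the assembly map of \cite{DL}. Its coefficients, in the sense of \cite{BR}, are the additive category $\VV(\pi)$, on which $G$ acts by right translation of the grading.

For virtually poly-$\Z$ groups, assembly with such coefficients from the virtually cyclic subgroups is an equivalence \cite{BFL}. By \cite{DQR} it suffices to use the finite groups $H$ and the groups $H\rtimes\Z$. The ring $R_{H\rtimes\Z}$ is a twisted Laurent extension of the semisimple ring $R_H$, so its Nil terms vanish \cite{Wal,Gra}. Hence the finite subgroups suffice. Negative K-groups play no role, because all the rings are regular. For a trivial torsor the theorem also corresponds to the main result of \cite{BCJR}, obtained there by another method.

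\section{The K-theory of $X$ and the arrangement of its fan}

\subsection{The complex $C_\Delta$}
For $\sigma\in\Delta$ put
$$
\Lambda_\sigma=\{x\in M_\R\mid\langle x,v_\rho\rangle\in\Z\ \text{ for all }\rho\in\sigma(1)\}=M+\sigma^\perp .
$$
The equality holds because $\sigma$ is regular. This subcomplex of $M_\R$ is a disjoint union of affine spaces, indexed by $M_\sigma$. If $\tau\le\sigma$ then $\Lambda_\sigma\subset\Lambda_\tau$.

Let $\Ch_r$ be the set of chains $c=(\sigma_0<\dots<\sigma_r)$ in $\Delta$, and let $d_ic$ be the chain with $\sigma_i$ omitted. Define
$$
P^r_s=\{(c,e)\mid c\in\Ch_r,\ e\text{ an $s$-simplex of }\Lambda_{\sigma_0}\}.
$$
These are small $\pi$-sets, and they are empty unless $0\le r,s\le n$.

Regard an object of $\VV(P^r_s)$ as a family $(V_c)_{c\in\Ch_r}$, in which $V_c$ is graded by the $s$-simplices of $\Lambda_{\sigma_0}$. The face maps in $s$ act by coarsening these gradings. The coface maps in $r$ are given by $(d^iV)_c=V_{d_ic}$, where for $i=0$ we use the inclusion $\Lambda_{\sigma_1}\subset\Lambda_{\sigma_0}$. In this way the categories $\VV(P^r_s)$ form a strictly commutative diagram, semi-simplicial in $s$ and semi-cosimplicial in $r$.

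All the functors in this diagram have the form $v_*u^*$. The corresponding maps of permutation modules make the groups $\Z[P_s^r]$ into a double complex.

\begin{defin}
We denote by $C_\Delta$ its total complex, with $\Z[P^r_s]$ in degree $s-r$. We let $A_{\rm even}$ and $A_{\rm odd}$ be the products of the algebras $A_{P^r_s}$ with $s-r$ even and odd, respectively.
\end{defin}

\subsection{The spectrum $K(X)$}
We write $\Tot$ for the homotopy limit of a semi-cosimplicial spectrum.

\begin{teo}\label{main}
For every smooth toric variety $X$ over $k$ there is an equivalence
$$
K(X)\simeq\Tot_r\,\KK(P^r_\bullet).
$$
There is a strongly convergent spectral sequence
$$
E^2_{pq}=H_p(\KK_q(C_\Delta))\Longrightarrow K_{p+q}(X).
$$
\end{teo}
\begin{proof}
The argument has four steps.

\emph{Step 1.} Let $Q^r=\coprod_{c\in\Ch_r}M_{\sigma_0}$ be the set of components of $P^r_\bullet$. For a chain $c$ with stabilizer $\Gamma_c$, put $G_c=(\sigma_0^\perp\cap M)\rtimes\Gamma_c$. As $c$ runs over representatives of $\Ch_r/\Gamma$, we have
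$$
P^r_\bullet=\coprod_c\pi\times_{G_c}\sigma_0^\perp,\qquad Q^r=\coprod_c\pi/G_c .
$$
By Theorem \ref{assembly}, the maps $\KK(P^r_\bullet)\to\KK(Q^r)$ are equivalences. They commute with the cofaces.

\emph{Step 2.} Galois descent gives smooth affine $k$-schemes
$$
\UU_r=\Bigl(\coprod_{c\in\Ch_r}U_{\sigma_0}\Bigr)\Big/\Gamma,\qquad B_r=\Bigl(\coprod_{c\in\Ch_r}\OO_{\sigma_0}\Bigr)\Big/\Gamma .
$$
The $\UU_r$ form a semi-simplicial scheme, \'etale over $X$.

The ring $E[\OO_\sigma]=\bigoplus_{m\in\sigma^\perp\cap M}L_m$ is the degree zero part of $E[U_\sigma]$ for the grading by $\sum_{\rho\in\sigma(1)}\langle m,v_\rho\rangle$. Over it, $E[U_\sigma]$ is the symmetric algebra on the degree one part. These gradings are compatible with $\Gamma$, so $\UU_r$ is a vector bundle over $B_r$.

Let $(V_c)$ be an object of $\VV(Q^r)$. Each $V_c$ is an $M_{\sigma_0}$-graded module over the ring of functions on $U_E$. Let $V_c^+$ be the sum of the components whose degree is nonnegative on $\sigma_0$. Then
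$$
V_c^+=E[U_{\sigma_0}]\otimes_{E[\OO_{\sigma_0}]}V_{c,0}.
$$
The subgroup $\Gamma\subset\pi$ permutes the $V_c^+$ semilinearly, so they define a vector bundle on $\UU_r$.

If $\tau\le\sigma_0$ and we coarsen the grading to $M_\tau$, the nonnegative part becomes $E[U_\tau]\cdot V_c^+\subset V_c$. This is the restriction of the bundle $V_c^+$ to $U_\tau$. So the construction commutes with the cofaces, and gives a map $\KK(Q^\bullet)\to K(\UU_\bullet)$.

By Galois descent, $(V_c)\mapsto(V_{c,0})$ is an equivalence from $\VV(Q^r)$ to the category of vector bundles on $B_r$. Under this equivalence our functor is pull-back along $\UU_r\to B_r$. By homotopy invariance \cite[\S7]{Qui}, $\KK(Q^r)\to K(\UU_r)$ is an equivalence.

\emph{Step 3.} We show that $K(X)\to\Tot K(\UU_\bullet)$ is an equivalence. All the schemes are regular, so we may use coherent sheaves. The localization sequence \cite[\S7]{Qui} commutes with flat base change. Filtering $X$ by the dimension of the orbits, we therefore reduce to showing that
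$$
K(Z)\to\Tot K(Z\times_X\UU_\bullet)
$$
is an equivalence for each stratum $Z=(\coprod_{\dim\tau=j}\OO_\tau)/\Gamma$.

The scheme $Z\times_X\UU_r$ is the quotient by $\Gamma$ of the disjoint union of the $\OO_\tau$, taken over all $\tau\le\sigma_0<\dots<\sigma_r$ with $\dim\tau=j$. Split it as $Z'_r\sqcup Z_r''$, according as $\sigma_0=\tau$ or $\sigma_0>\tau$, and put $Z''_{-1}=Z$. The face map $d_0$ is an isomorphism $Z'_r\to Z''_{r-1}$. All the other components of the face maps preserve the primed and the doubly primed parts.

So the augmented complex $K_q(Z)\to K_q(Z\times_X\UU_\bullet)$ is the cone of an isomorphism, and it is exact. The claim follows from the spectral sequence of a totalization, which here has finitely many columns. Steps 1--3 give the equivalence in the theorem.

\emph{Step 4.} Replace each $\KK(P^r_s)$ by its $q$-connective cover, then realize and totalize. This gives a tower $\dots\to F_1\to F_0\simeq K(X)$, with $F_q$ being $(q-n)$-connective. The cofibre $F_q/F_{q+1}$ is obtained in the same way from the Eilenberg--Mac~Lane spectra of the groups $\KK_q(P^r_s)$. So its homotopy in degree $p+q$ is the $p$-th homology of their total complex. By Lemma \ref{yoshida} that complex is $\KK_q(C_\Delta)$. The spectral sequence of the tower is the required one.
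\end{proof}

\subsection{The second page and equivariant K-theory}

\begin{pro}\label{resolution}
For every finite subgroup $H\subset\pi$, the complex of invariants $C_\Delta^H$ has homology $\KKK^H$ in degree $0$, and no other homology.
\end{pro}
\begin{proof}
Each component of $P^r_\bullet$ is an affine space, and contracts linearly to a point fixed by its stabilizer in $H$. So $P^r_\bullet\to Q^r$ is an $H$-homotopy equivalence, and we may replace $C_\Delta$ by the cochain complex $\Z[Q^\bullet]$. By \eqref{vv} the zeroth cohomology of this complex is $\KKK$.

Choose a point $\theta\in M_\R$ fixed by $H$. Label the component of $\Lambda_\sigma$ through $x$ by the integers $\lfloor\langle x-\theta,v_\rho\rangle\rfloor$, for $\rho\in\sigma(1)$. This is a bijection $M_\sigma\cong\Z^{\sigma(1)}$. Passing to a face forgets labels, and $H$ permutes the labels as it permutes the rays. Therefore
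$$
\Z[M_\sigma]\cong\bigotimes_{\rho\in\sigma(1)}\Z[y_\rho^{\pm1}]=\bigoplus_{\tau\le\sigma}I_\tau,\qquad I_\tau=\bigotimes_{\rho\in\tau(1)}(y_\rho-1)\Z[y_\rho^{\pm1}].
$$
The restriction maps are the projections, and $H$ permutes the $I_\tau$.

Thus $\Z[Q^\bullet]$ is the sum, over $\tau$, of the cochain complexes of the posets $\st\tau$ with coefficients in $I_\tau$. Each $\st\tau$ has a least element. The resulting contractions are compatible with $H$, so $\Z[Q^\bullet]$ is $H$-homotopy equivalent to $\KKK$.
\end{proof}

Consider the abelian category of contravariant additive functors from $\PP$ to abelian groups. The objects of $\PP$ represent finitely generated projectives in it, and $\Hom_\pi(\Z[\pi/H],-)$ is the functor of $H$-invariants. So the proposition says that $C_\Delta$ is a bounded complex of projectives whose only homology is $\underline{\KKK}=\Hom_\pi(-,\KKK)$. Hence, for any covariant additive functor $\FF$ on $\PP$,
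\begin{equation}\label{tor}
H_p(\FF(C_\Delta))=\Tor_p^{\PP}(\underline{\KKK},\FF).
\end{equation}
In particular \eqref{ss} lies in the first quadrant, and its second page depends on $\Delta$ only through the $\pi$-module $K_0^T(X_E)$.

If $T$ is split, $\PP$ consists of the finitely generated free $RT$-modules, and $\KK_q=-\otimes_{RT}K_q(k)$. As $\KKK$ is a free abelian group, \eqref{tor} becomes
$$
E^2_{pq}=\Tor^{RT}_p(\KKK,K_q(k))=\Tor_p^{RT}(K_q^T(X),\Z).
$$
This is the second page of \eqref{merk}. We shall not need to compare the differentials of the two spectral sequences.

\section{Conditions on $\Delta$ for the vanishing of columns}

\begin{defin}
For $\sigma\in\Delta$, let $d_\sigma$ be the least integer $d\ge0$ such that
$$
\HR_i(\lk\sigma,\Z)=0\quad\text{for all } i<n-\dim\sigma-1-d .
$$
Put $d(\Delta)=\max_\sigma d_\sigma$, where the zero cone is included.
\end{defin}

The action of $\Gamma$ does not enter this definition. The equality $d(\Delta)=0$ is Baggio's condition: the maximal cones have dimension $n$, and $S_\Delta$ and all its links have reduced homology only in the top degree.

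\subsection{Complexes of permutation modules}
Let $H$ be a finite group, $\ell$ a prime, and $G\subset H$ an $\ell$-subgroup, possibly trivial. The \emph{Brauer quotient} $D(G)$ of an $H$-module $D$ is the quotient of $D^G$ by $\ell D^G$ and by the transfers from the proper subgroups of $G$. It is an additive functor. It takes a permutation module $\Z[Y]$ to $\F_\ell[Y^G]$, and an equivariant matrix to its submatrix indexed by the fixed points. The following is a version of the splitting criterion used in \cite{Bouc}.

\begin{lemma}\label{brauer}
Let $D$ be a bounded complex of finitely generated permutation $\Z[H]$-modules, and let $d$ be an integer. Suppose that $H_i(D(G))=0$ for all $i>d$, all primes $\ell$ and all $\ell$-subgroups $G$. Then $H_i(\FF(D))=0$ for all $i>d$ and every additive functor $\FF$ on permutation modules.
\end{lemma}
\begin{proof}
It suffices to find, for each $i>d$, equivariant maps $h,h'$ with $\partial h+h'\partial=1$ on $D_i$. This is a system of linear equations with integer coefficients, so it is enough to solve it over each $\Z_\ell$. Averaging over the cosets of a Sylow subgroup, we may assume that $H$ is an $\ell$-group. We show that $D\otimes\Z_\ell$ is homotopy equivalent to a complex that vanishes in degrees $>d$.

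Suppose that the top degree $m$ exceeds $d$. Let $\Z_\ell[H/G]$ be one of the summands in degree $m$. Put $W=N_H(G)/G=(H/G)^G$, and let $\nu\in\F_\ell[W]$ be the sum of the elements of $W$. By hypothesis $\partial(G)$ is injective in degree $m$. So $\partial(G)\nu$ has a nonzero component in $\F_\ell[(H/G')^G]$, for some summand $\Z_\ell[H/G']$ in degree $m-1$.

This component lies in the image of the operator $\nu$, so $W$ has a free orbit on $(H/G')^G$. A proper subgroup of an $\ell$-group is strictly smaller than its normalizer. Hence $G'$ is conjugate to $G$, and we may assume $G'=G$.

The corresponding component of $\partial(G)$ is an endomorphism of $\F_\ell[W]$ that does not kill $\nu$, so it sends $1$ to an element of nonzero augmentation. The nontrivial $G$-orbits in $H/G$ have length divisible by $\ell$. Therefore the component $\Z_\ell[H/G]\to\Z_\ell[H/G]$ of $\partial$ is nonzero on the coinvariants modulo $\ell$. By Nakayama's lemma over the local ring $\Z_\ell[H]$ it is surjective, hence bijective.

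Cancelling these two summands gives a homotopy equivalent complex of permutation modules with fewer orbits. It still satisfies the hypothesis, and we conclude by induction.
\end{proof}

\subsection{The contribution of one cone}
The pairs $(c,e)$ with $\dim\sigma_0\le j$ span a subcomplex of $C_\Delta$. This filtration splits in each degree. Its quotients are sums of complexes $C(\sigma)$, one for each $\Gamma$-orbit of cones:
$$
C(\sigma)=\bigoplus_{\sigma'\in\Gamma\sigma}C_*(\Lambda_{\sigma'})\otimes D_{\sigma'} .
$$
Here $C_*$ denotes simplicial chains. The complex $D_\sigma$ has the chains $\sigma<\sigma_1<\dots<\sigma_r$ as a basis in degree $-r$. Up to sign and shift, it is the augmented cochain complex of the barycentric subdivision of $\lk\sigma$. Thus $H_{-i-1}(D_\sigma)=\HR^i(\lk\sigma,\Z)$.

\begin{pro}\label{cone}
For every additive functor $\FF$ on $\PP$, we have $H_p(\FF(C(\sigma)))=0$ for $p>d_\sigma$.
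\end{pro}
\begin{proof}
Filter $C(\sigma)$ by the dimension $s$ of the simplex $e$. The quotients are sums of induced complexes $\Z[\pi]\otimes_{\Z[H]}D_\sigma[s]$. Here $H$ is the finite stabilizer of a pair $(\sigma,e)$, and $[s]$ raises degrees by $s$. So it suffices to check the hypothesis of Lemma \ref{brauer} for $D_\sigma[s]$, with $d=d_\sigma$.

Put $V=N_\R/\langle\sigma\rangle$ and $L=\lk\sigma$, and let $W$ be the complement of $L$ in the sphere of $V$. Let $G\subset H$ be an $\ell$-subgroup. In the rest of the proof all coefficients are in $\F_\ell$. The Brauer quotient of $D_\sigma[s]$ at $G$ has homology $\HR^i(L^G)$ in degree $s-i-1$.

The group $G$ fixes $e$ pointwise, and $e$ lies in a translate of $\sigma^\perp=V^*$. Hence
\begin{equation}\label{fixed}
s\le\dim V^G .
\end{equation}
If $V^G=0$, then $s=0$ and $L^G$ is empty, so the homology lies in degree $0$. Assume now that $V^G\ne0$.

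Alexander duality gives $\HR_j(W)\cong\HR^{\dim V-2-j}(L)$, and this vanishes for $j\ge d$ by the definition of $d_\sigma$. The space $W$ has the equivariant homotopy type of a finite complex. So the Smith--Floyd inequality \cite[III.4]{Bre}, applied along a composition series of $G$, gives
$$
\sum_{j\ge d}\dim H_j(W^G)\le\sum_{j\ge d}\dim H_j(W).
$$
The right side is $0$ if $d>0$, and at most $1$ if $d=0$. In both cases $\HR_j(W^G)=0$ for $j\ge d$.

Now apply Alexander duality in the sphere of $V^G$. It shows that $\HR^i(L^G)\neq0$ implies $\dim V^G-2-i<d$. By \eqref{fixed} this gives $s-i-1\le d$, as required.
\end{proof}

\subsection{The width of the spectral sequence}
Let $C_{\rm even}$ and $C_{\rm odd}$ be the sums of the terms of $C_\Delta$ of even and of odd degree.

\begin{teo}\label{width}
Let $X$ be a smooth toric variety under any $k$-torus. In the spectral sequence \eqref{ss}, $E^2_{pq}=0$ for $p>d(\Delta)$. The integer $d(\Delta)$ is the projective dimension of $K_0^T(X_E)$ over $RT$. Moreover, the following are equivalent:
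\begin{enumerate}
\item $d(\Delta)=0$;
\item for every field extension $k'/k$, the second page for $X_{k'}$ is concentrated in the column $p=0$;
\item $\Tor_p^{RT}(K_0^T(X_E),\Z)=0$ for all $p>0$;
\item $K_0^T(X_E)\oplus C_{\rm odd}\cong C_{\rm even}$ as $\pi$-modules.
\end{enumerate}
When they hold, $K_0(X_E)$ is a stably permutation $\Gamma$-module, and
$$
K_q(X)\oplus K_q(A_{\rm odd})\cong K_q(A_{\rm even})\qquad\text{for all }q .
$$
\end{teo}
\begin{proof}
By Proposition \ref{cone} and the filtration of $C_\Delta$, the groups \eqref{tor} vanish for $p>d(\Delta)$ and every $\FF$. This proves the first assertion. Applied to $X_E$, it also shows that the projective dimension of the finitely generated $RT$-module $\KKK$ is at most $d(\Delta)$.

For the opposite inequality let $\kappa$ be a field. By \eqref{vv}, the spectrum of $\kappa\otimes\KKK$ is a union of coordinate subtori, each embedding in the spectrum of $\kappa[M]$. So $(t_\rho-1)_\rho$ is the only maximal ideal over the augmentation ideal. Hence the depth of $\kappa\otimes\KKK$ at the augmentation ideal is the depth of the Stanley--Reisner ring $\kappa[S_\Delta]$. Hochster's formula and the Auslander--Buchsbaum formula \cite[5.3.8 and 1.3.3]{BH} now give
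\begin{equation}\label{hochster}
\max\{p\mid\Tor_p^{RT}(\KKK,\kappa)\ne0\}=\max\{n-\dim\sigma-1-i\mid\HR_i(\lk\sigma,\kappa)\ne0\}.
\end{equation}
The maximum of the right side over all $\kappa$ is $d(\Delta)$.

$(1)\Rightarrow(2)$ follows from the first assertion, since $X_{k'}$ has the same fan. For $(2)\Rightarrow(3)$ take $k'=E$ and $q=0$.

$(3)\Rightarrow(1)$ This implication is part of Baggio's criterion; we deduce it from \eqref{hochster}. By universal coefficients, the left side of \eqref{hochster} is at most $1$ for every $\kappa$, and it is $0$ for $\kappa=\Q$. So $d(\Delta)\le1$, and the groups $\HR_{n-\dim\sigma-2}(\lk\sigma,\Z)$ are finite. By Alexander duality they are also free, so they vanish.

$(1)\Rightarrow(4)$ The functor $\underline{\KKK}$ is flat, because the groups \eqref{tor} vanish for $p>0$ and all $\FF$. It is finitely presented, being the lowest homology of a bounded complex of finitely generated projectives. So it is projective, and $C_\Delta$ splits as the sum of $\underline{\KKK}$ and a contractible complex. Hence
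\begin{equation}\label{stable}
\underline{\KKK}\oplus C_{\rm odd}\cong C_{\rm even}
\end{equation}
as functors on $\PP$. Evaluating at $\Z[\pi]$ gives (4).

$(4)\Rightarrow(3)$ The group $M$ acts freely on small sets, so $C_{\rm even}$ is a free $RT$-module.

Finally, assume these conditions. Then $K_q(X)=E^2_{0q}=\underline{\KKK}\otimes_\PP\KK_q$, and the formula for $K_q(X)$ follows by tensoring \eqref{stable} with $\KK_q$. Taking $M$-coinvariants in (4) gives the assertion about $K_0(X_E)=\KKK\otimes_{RT}\Z$.
\end{proof}

\noindent\textbf{Example.} Assume $\operatorname{char}k\ne2$ and let $E=k(\sqrt a)$ be a quadratic extension. The curve $U$ given by $x^2-ay^2=b$, with $b\neq0$, is a torsor under the norm one torus. The group $\pi$ is infinite dihedral, and the vertices of $M_\R=\R$ are the points of $\frac12\Z$. The algebra at $0$ is $M_2(k)$. The algebra at $\frac12$ is the quaternion algebra $B=(a,b)$, and the algebra of an edge is $E$. For $X=U$, Theorem \ref{main} gives the exact sequence
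$$
\dots\to K_q(E)\to K_q(k)\oplus K_q(B)\to K_q(U)\to K_{q-1}(E)\to\dots
$$
For the projective conic, a count of orbits gives $A_{\rm even}=M_2(k)\times B\times E^3$ and $A_{\rm odd}=E^3$. This agrees with Quillen's computation \cite[\S8]{Qui}.

\section{Fans supported on a manifold}

We consider the hypothesis of Baggio's formula:
\begin{equation}\label{manifold}
\Delta\ne\{0\},\qquad d_\sigma=0\ \text{ for all }\sigma\ne0 .
\end{equation}
It holds whenever $S_\Delta$ is a combinatorial $(n-1)$-manifold, with or without boundary.

\subsection{The second page, for any torus}

\begin{pro}\label{page}
Assume \eqref{manifold}. Then, for $p>0$,
$$
E^2_{pq}\cong H_p\bigl(\KK_q(C_*(M_\R)\otimes D_0)\bigr).
$$
These groups depend only on the torsor $U$ and on the $\Gamma$-homotopy type of $S_\Delta$.
\end{pro}
\begin{proof}
The complex $C(0)=C_*(M_\R)\otimes D_0$ is a subcomplex of $C_\Delta$. By Proposition \ref{cone}, applying any additive functor to the quotient gives a complex with no homology in positive degrees. The isomorphism follows from the long exact sequence. The equivariant chain homotopy type of $D_0$ depends only on the $\Gamma$-homotopy type of $S_\Delta$.
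\end{proof}

For split $T$ and $q=0$, the K\"unneth formula turns the right side into $\bigoplus_i\bigwedge^iM\otimes\HR^{i-p-1}(S_\Delta,\Z)$. This is Baggio's formula.

\subsection{The K-groups, for a split torus}
From now on $T$ is split and $\Delta\ne\{0\}$. Consider the compact tori $\TT_\sigma=\Lambda_\sigma/M$ inside $\TT=M_\R/M$, and the finite spectrum
$$
Z_\Delta=\holim_{\sigma\in\Delta}\ \Sigma^\infty(\TT_\sigma)_+ .
$$
Its homology is that of $C_\Delta\otimes_{RT}\Z$, namely $\Tor^{RT}_*(\KKK,\Z)$. In particular $Z_\Delta$ is connective.

Choose a point of $U$, so that $R=k[M]$. For a free $M$-set $P$, the functor $k\otimes_{k[M]}-$ identifies $\VV(P)$ with the category of finite-dimensional $P/M$-graded vector spaces. So $\KK(P)\simeq K(k)\wedge(P/M)_+$, naturally in $P$. The totalization in Theorem \ref{main} is now the usual formula for a homotopy limit over a finite poset. Hence
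\begin{equation}\label{smash}
K(X)\simeq K(k)\wedge Z_\Delta,
\end{equation}
and \eqref{ss} is the Atiyah--Hirzebruch spectral sequence of $Z_\Delta$.

For a nonempty finite complex $S$, let $S^\vee$ be the Spanier--Whitehead dual of its reduced suspension spectrum. For a spectrum $A$, let $A\{0\}$ be the diagram on $\Delta$ with value $A$ at the zero cone and value $0$ elsewhere. Its homotopy limit is the fibre of the map from $A$ to the spectrum of functions from $S_\Delta$ to $A$. This fibre is $A\wedge\Sigma^{-1}S_\Delta^\vee$. So the inclusion of the zero cone gives a map
$$
j:Y=\TT_+\wedge\Sigma^{-1}S_\Delta^\vee\longrightarrow Z_\Delta,
$$
which on chains comes from $C(0)\subset C_\Delta$.

\begin{teo}\label{groups}
Let $T$ be split and assume \eqref{manifold}. There are integers $a,b\ge0$, depending only on $\Delta$, such that for every field $k$ and every $q$
$$
K_q(X)\oplus K_q(k)^a\cong K_q(k)^b\oplus\bigoplus_{i=1}^n\widetilde{K(k)}{}^{\,i-q-1}\bigl(S_\Delta^{(i-1)}\bigr)^{\binom ni}.
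$$
\end{teo}
\begin{proof}
By Proposition \ref{cone}, the cofibre of $j$ has no homology in positive degrees, with coefficients in any field. So the fibre of $j$ has a finite cell structure with cells only in negative degrees.

Stably, $\TT_+$ is a wedge of spheres, with $\binom ni$ spheres of dimension $i$. Discard the summand with $i=0$ and restrict the others to skeleta. This gives a map
$$
j':Y\longrightarrow Y'=\bigvee_{i=1}^n\Bigl(\Sigma^{i-1}\bigl(S_\Delta^{(i-1)}\bigr)^\vee\Bigr)^{\vee\binom ni}.
$$
The spectrum $Y'$ is connective, and the fibre $\Phi$ of $j'$ has cells only in negative degrees. We compare $j$ and $j'$ by the usual argument for the uniqueness of weight truncations (see \cite{Bon}).

A map from a spectrum with only negative cells to a connective spectrum is null. So there are maps $f:Y'\to Z_\Delta$ and $g:Z_\Delta\to Y'$ with $fj'=j$ and $gj=j'$. Then $(1-gf)j'=0$, so $1-gf$ factors through a map $\Sigma\Phi\to Y'$. This last map is null on the $(-1)$-skeleton. Hence it factors through a finite wedge $W$ of copies of the sphere spectrum.

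We obtain $1=gf+ts$, with $s:Y'\to W$ and $t:W\to Y'$. Thus $(f,s)$ is split injective, and
$$
Z_\Delta\vee W\simeq Y'\vee W'
$$
for a finite connective spectrum $W'$. With field coefficients, $j$ and $j'$ are isomorphisms on homology in positive degrees, and so is $f$. Therefore the integral homology of $W'$ is free and concentrated in degree $0$. So $W'$ too is a wedge of copies of the sphere spectrum. Now smash with $K(k)$ and use \eqref{smash}.
\end{proof}

\subsection{The differentials}

\begin{teo}\label{universal}
For every regular fan $\Delta\ne\{0\}$, the spectrum $\Sigma^{n-1}S_\Delta^\vee$ is a wedge summand of $Z_\Delta$. Every finite spectrum is, up to suspension, a wedge summand of $Z_\Delta$ for some fan that satisfies \eqref{manifold} and defines a quasi-projective variety.
\end{teo}
\begin{proof}
Choose an open disc in $\TT$ that misses the proper subtori $\TT_\sigma$, $\sigma\ne0$. Collapsing its complement gives a map from the diagram $\Sigma^\infty(\TT_\sigma)_+$ to $S^n\{0\}$. The top cell of $\TT$ splits off stably, and this gives a map in the other direction. The composite is an equivalence of $S^n\{0\}$. Taking homotopy limits proves the first assertion.

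Any finite spectrum is a shift of $B^\vee$ for some nonempty finite simplicial complex $B$. For large $n$, embed $B$ in the boundary of an $n$-simplex, which is the simplicial complex of the fan of $\mathbb P^n$. The second barycentric subdivision of this fan is obtained by blowing up orbit closures, so it is regular and projective.

Let $\Delta$ be the subfan given by the simplicial neighbourhood of $B$ in this subdivision. Then $S_\Delta$ is a regular neighbourhood of $B$. It is therefore a combinatorial $(n-1)$-manifold homotopy equivalent to $B$ \cite[Chapter 3]{RS}. The second assertion now follows from the first.
\end{proof}

\begin{cor}\label{long}
Let $\ell$ be an odd prime. Let $k$ be a finite prime field whose order generates $(\Z/\ell^2)^\times$. There is a smooth quasi-projective split toric variety over $k$, satisfying \eqref{manifold}, for which Merkurjev's spectral sequence \eqref{merk} has a nonzero differential $d^r$ with $r\ge2\ell-2$.
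\end{cor}
\begin{proof}
Such fields exist by Dirichlet's theorem. We localize all groups at $\ell$. For $q>0$ the group $K_q(k)$ is finite, and it vanishes unless $q\equiv-1\pmod{2\ell-2}$ \cite{Qui2}. The unit map of $K(k)$ takes the element $\alpha_1$ of order $\ell$ in the stable stem $\pi_{2\ell-3}^s$ to a generator of $K_{2\ell-3}(k)=\Z/\ell$ (see \cite{Qui3,Bro}).

Apply Theorem \ref{universal} to the cone of $\alpha_1$. In the Atiyah--Hirzebruch spectral sequence of this cone, $d^{2\ell-2}$ takes the top cell to $\alpha_1$ times the bottom cell. So \eqref{ss} has a nonzero differential. Let $m$ be the total degree of its target.

The spectral sequences \eqref{merk} and \eqref{ss} have the same second page and the same abutment, and their terms with $q>0$ are finite. In both, $E^\infty_{m0}$ is the top quotient of the filtration of $K_m(X)$, and it is a subgroup of $E^2_{m0}$. So for both of them
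$$
|K_m(X)_{\rm tors}|=\prod_q|(E^\infty_{m-q,q})_{\rm tors}| .
$$
Because of the differential just found in \eqref{ss}, this number is strictly smaller than $\prod_q|(E^2_{m-q,q})_{\rm tors}|$. Hence \eqref{merk} also has a nonzero differential after localization at $\ell$. Two distinct nonzero rows are at distance at least $2\ell-3$, so this differential has $r\ge2\ell-2$.
\end{proof}

\begin{thebibliography}{CHWW}

\bibitem[AHW]{AHW} S.~Au, M.~Huang, M.~E.~Walker, \emph{The equivariant K-theory of toric varieties}, J. Pure Appl. Algebra 213 (2009), 840--845.

\bibitem[Bag]{Bag} S.~Baggio, \emph{Equivariant K-theory of smooth toric varieties}, Tohoku Math. J. 59 (2007), 203--231.

\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen, S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

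\bibitem[BCJR]{BCJR} Q.~Bai, S.~Carmeli, B.~Juran, F.~Riedel, \emph{On the K-theory of algebraic tori}, arXiv:2507.12954.

\bibitem[BFL]{BFL} A.~Bartels, F.~T.~Farrell, W.~L\"uck, \emph{The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014), 339--388.

\bibitem[BR]{BR} A.~Bartels, H.~Reich, \emph{Coefficients for the Farrell--Jones conjecture}, Adv. Math. 209 (2007), 337--362.

\bibitem[Bon]{Bon} M.~Bondarko, \emph{Weight structures vs.\ t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem[Bou]{Bouc} S.~Bouc, \emph{Le complexe de cha\^\i nes d'un $G$-complexe simplicial acyclique}, J. Algebra 220 (1999), 415--436.

\bibitem[Bre]{Bre} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bro]{Bro} W.~Browder, \emph{Algebraic K-theory with coefficients $\Z/p$}, Lecture Notes in Math. 657 (1978), 40--84.

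\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.

\bibitem[CHWW]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker, C.~Weibel, \emph{The K-theory of toric varieties}, Trans. Amer. Math. Soc. 361 (2009), 3325--3341.

\bibitem[DL]{DL} J.~F.~Davis, W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory}, K-Theory 15 (1998), 201--252.

\bibitem[DQR]{DQR} J.~F.~Davis, F.~Quinn, H.~Reich, \emph{Algebraic K-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. 4 (2011), 505--528.

\bibitem[FLTZ]{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann, E.~Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011), 79--114.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

\bibitem[Gra]{Gra} D.~Grayson, \emph{The K-theory of semilinear endomorphisms}, J. Algebra 113 (1988), 358--372.

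\bibitem[Mer]{Mer} A.~Merkurjev, \emph{Comparison of the equivariant and the ordinary K-theory of algebraic varieties}, St. Petersburg Math. J. 9 (1998), 815--850.

\bibitem[MP]{MP} A.~Merkurjev, I.~Panin, \emph{K-theory of algebraic tori and toric varieties}, K-Theory 12 (1997), 101--143.

\bibitem[Q1]{Qui} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341 (1973), 85--147.

\bibitem[Q2]{Qui2} D.~Quillen, \emph{On the cohomology and K-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.

\bibitem[Q3]{Qui3} D.~Quillen, \emph{Letter to Milnor on $\operatorname{Im}(\pi_iO\to\pi_i^s\to K_i\Z)$}, Lecture Notes in Math. 551 (1976), 182--188.

\bibitem[RS]{RS} C.~Rourke, B.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[VV]{VV} G.~Vezzosi, A.~Vistoli, \emph{Higher algebraic K-theory for actions of diagonalizable groups}, Invent. Math. 153 (2003), 1--44; erratum, 161 (2005), 219--224.

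\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic K-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\bibitem[Yos]{Yos} T.~Yoshida, \emph{On $G$-functors II: Hecke operators and $G$-functors}, J. Math. Soc. Japan 35 (1983), 179--190.

\end{thebibliography}

\end{document}
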